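\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{generic}{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uz}{\underline{z}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}

\begin{document}
\title[Optimal regularity for hyperbolic potentials]{Hyperbolic potentials of rational maps:\\ the optimal regularity}
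\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoquio-Renteria and Rivera-Letelier showed that a H\"older continuous potential on the Julia set of a rational map is hyperbolic exactly when all its equilibrium states have positive Lyapunov exponent, and that the equilibrium state is then unique.
We determine the moduli of continuity~$\omega$ for which this is true.
For every rational map of degree at least~$2$, they are those satisfying
$$ \liminf_{r \to 0} \frac{1}{\ln \ln (1/r)} \int_r^1 \frac{\omega(s)}{s}\, ds = 0. $$
In general this lower limit is a sharp threshold: at most one ergodic equilibrium state has a larger Lyapunov exponent, and it has positive entropy and full support.
The method also applies to endomorphisms of~$\PP^k$.
Finally, we show that Feigenbaum and Fibonacci maps have non-hyperbolic H\"older potentials, which solves a problem of Li and Rivera-Letelier.
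\end{abstract}
\maketitle

\section{Introduction}
Let~$f$ be a rational map of degree at least~$2$ and let~$\varphi$ be a H\"older continuous potential on its Julia set~$J(f)$.
If~$\sup \varphi$ is smaller than the pressure, then by the work of Denker, Haydn, Przytycki and Urba\'nski \cite{DenUrb91,DenPrzUrb96,Hay99,Prz90} there is only one equilibrium state, and it mixes exponentially fast.
Inoquio-Renteria and Rivera-Letelier~\cite{InoRiv12} proved that some iterate satisfies this inequality precisely when no equilibrium state has zero Lyapunov exponent.
Li and Rivera-Letelier~\cite{LiRiv14} later showed that this is automatic when pull-backs of small balls shrink fast enough.

Less is known for potentials that are not H\"older continuous.
Bianchi and Dinh~\cite{BiaDin23} obtained uniqueness for potentials of small oscillation whose modulus of continuity is $O(|\ln r|^{-q})$, with $q > 2$.
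For uniformly expanding maps one can go further.
After the examples of Hofbauer~\cite{Hof77} and the uniqueness theorem of Berbee~\cite{Ber89}, Pavlov~\cite{Pav19} proved uniqueness, full support and the $K$-property for expansive systems with specification, when the distortion of Birkhoff sums is sublogarithmic along a subsequence.
Jiang, Li and Sun~\cite{JiaLiSun26} recently identified the corresponding condition on the modulus of continuity as the threshold for freezing phase transitions of expanding covering maps.
These results use expansivity, which is lost as soon as~$J(f)$ contains a critical point.

In this paper we show that the same condition describes the exact range of validity of the theorem of~\cite{InoRiv12}, for every rational map.
We also find the sharp constant relating the regularity of a potential to the Lyapunov exponents of its equilibrium states.

To be precise, let $\varphi : J(f) \to \R$ be continuous and put $S_n(\varphi) := \sum_{j = 0}^{n - 1} \varphi \circ f^j$.
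The \emph{pressure} $P(f, \varphi)$ is the supremum of $h_\mu(f) + \int \varphi\, d\mu$ over the invariant probability measures~$\mu$ on~$J(f)$, and the \emph{equilibrium states} are the measures attaining it.
We write $\chi_\mu(f) := \int \ln |f'|\, d\mu$, and we call~$\varphi$ \emph{hyperbolic} if $\sup \frac{1}{n} S_n(\varphi) < P(f, \varphi)$ for some $n \ge 1$.
For a non-decreasing function $\omega : [0, +\infty) \to [0, +\infty)$ put
$$ L(\omega) := \liminf_{r \to 0^+} \frac{1}{\ln \ln (1/r)} \int_r^1 \frac{\omega(s)}{s}\, ds, $$
and let
$$ \omega_\varphi(r) := \sup \{ |\varphi(x) - \varphi(y)| : \dist(x, y) \le r \}, \qquad L(\varphi) := L(\omega_\varphi). $$
The equality $L(\varphi) = 0$ is the \emph{weak log-log Dini condition} of~\cite{JiaLiSun26}.
It holds for H\"older and Dini potentials, and whenever $\omega_\varphi(r) = o(1/|\ln r|)$.

\begin{generic}[Main Theorem]
Let~$f$ be a rational map of degree at least~$2$ and let $\varphi : J(f) \to \R$ be continuous, with $L(\varphi) = 0$.
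Then the following are equivalent:
\begin{enumerate}
\item[1.] $\varphi$ is hyperbolic;
\item[2.] $\chi_\mu(f) > 0$ for every equilibrium state~$\mu$ of~$\varphi$;
\item[3.] $\varphi$ has exactly one equilibrium state, and its entropy is positive.
\end{enumerate}
In this case the equilibrium state has support~$J(f)$ and its natural extension has the $K$-property.
In particular it is mixing of all orders.
\end{generic}

The next result shows that the hypothesis cannot be weakened, and that the exponential mixing asserted in~\cite{InoRiv12} is specific to H\"older potentials.
A \emph{modulus} is a continuous, concave and non-decreasing function $\omega : [0, +\infty) \to [0, +\infty)$ that vanishes exactly at~$0$.
We denote by~$C^\omega$ the space of potentials with $\omega_\varphi = O(\omega)$.

\begin{theo}\label{t:optimal}
Let~$\omega$ be a modulus, and let $f_0(z) = z^4 + c$ be a polynomial for which the orbit of~$0$ is unbounded.
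\begin{enumerate}
\item[1.] If $L(\omega) > 0$, then every rational map of degree at least~$2$ has a potential in~$C^\omega$ that satisfies condition~$2$ of the Main Theorem, but neither~$1$ nor~$3$.
\item[2.] If $L(\omega) > 0$, then~$f_0$ has a hyperbolic potential in~$C^\omega$ with two ergodic equilibrium states.
\item[3.] If there is no $\alpha > 0$ such that $\omega(r) = O(r^\alpha)$ as $r \to 0$, then~$f_0$ has a hyperbolic potential in~$C^\omega$ none of whose equilibrium states has exponential decay of correlations for Lipschitz observables.
\end{enumerate}
\end{theo}

Let~$\chi_{\inf}(f)$ be the infimum of~$\chi_\mu(f)$ over the invariant probability measures on~$J(f)$.
The Topological Collet-Eckmann condition is the inequality $\chi_{\inf}(f) > 0$, see~\cite{PrzRivSmi03}.
So the following formula gives both a quantitative form of \cite[Corollary~1.2]{InoRiv12} and a converse to that form.

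\begin{cor}\label{c:formula}
For every rational map~$f$ of degree at least~$2$,
$$ \inf \{ L(\varphi) : \varphi \text{ is continuous and not hyperbolic} \} = \chi_{\inf}(f). $$
Moreover, each~$\varphi$ with $L(\varphi) < \chi_{\inf}(f)$ has a unique equilibrium state.
\end{cor}

Our arguments do not use conformality, and they give the following result in higher dimension.

\begin{theo}\label{t:projective}
Let~$f$ be a holomorphic endomorphism of~$\PP^k$ of algebraic degree $d \ge 2$.
Let $\varphi : \PP^k \to \R$ be continuous, with $L(\varphi) = 0$ and
$$ \sup_\nu \int \varphi\, d\nu + (k - 1) \ln d < P(f, \varphi), $$
where the supremum and the pressure refer to all invariant probability measures on~$\PP^k$.
Then~$\varphi$ has a unique equilibrium state.
It has the same support as the measure of maximal entropy, and its natural extension has the $K$-property.
\end{theo}

The displayed inequality holds if $\max \varphi - \min \varphi < \ln d$.
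Under this stronger condition, uniqueness was proved in~\cite{BiaDin23} for $\omega_\varphi(r) = O(|\ln r|^{-q})$ with $q > 2$ and for generic~$f$, extending work of Urba\'nski and Zdunik~\cite{UrbZdu13}.
These papers also describe the transfer operator, which we do not study.

We add two results on when condition~$2$ of the Main Theorem can fail.

\begin{cor}\label{c:shrinking}
Let~$f$ be a rational map of degree at least~$2$.
Suppose there are $\rho > 0$ and a sequence $\varepsilon_n \searrow 0$ such that for all $x \in J(f)$ and $n \ge 1$, every component of $f^{-n}(B(x, \rho))$ has diameter at most~$\varepsilon_n$.
Then every continuous~$\varphi$ with
$\liminf_{n \to +\infty} \frac{1}{\ln n} \sum_{j = 1}^n \omega_\varphi(\varepsilon_j) < 1$
is hyperbolic.
\end{cor}

For $\varepsilon_n = C n^{-\beta}$ this covers $\omega_\varphi(r) = o(r^{1/\beta})$, whereas the Main Theorem of~\cite{LiRiv14} requires a H\"older exponent larger than~$1/\beta$.
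In the other direction, the absence of neutral cycles does not imply condition~$2$, even for H\"older potentials.

\begin{theo}\label{t:fibonacci}
Let~$f$ be the Feigenbaum quadratic polynomial acting on its Julia set, or the Fibonacci map $x \mapsto |x|^\ell + c$ acting on its invariant interval, with~$\ell$ sufficiently large.
Let~$K$ be the closure of the orbit of the critical point~$0$.
Then there are $\alpha \in (0, 1)$ and $\beta > 0$ such that
$$ P(f, - \beta \dist(\cdot, K)^\alpha) = 0. $$
In particular this H\"older continuous potential is not hyperbolic.
\end{theo}

The Fibonacci case is the problem posed in~\cite[\S1.1]{LiRiv14}.
We do not obtain a characterization of the maps for which all H\"older potentials are hyperbolic.

The Main Theorem and Theorem~\ref{t:projective} are deduced from the following statement.
By Proposition~\ref{p:freezing} below, the threshold~$L(\varphi)$ in it cannot be multiplied by a constant smaller than~$1$, for any~$f$.

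\begin{generic}[Key Lemma]
Let~$f$ be a rational map of degree at least~$2$ and let $\varphi : J(f) \to \R$ be continuous.
Then at most one ergodic equilibrium state~$\mu$ of~$\varphi$ satisfies $\chi_\mu(f) > L(\varphi)$.
Such a measure has positive entropy and full support.
\end{generic}

For H\"older potentials, the assertion on entropy is the case $t = 0$ of the Key Lemma of~\cite{InoRiv12}; we do not consider the potentials $\varphi - t \ln |f'|$ treated there.
Uniqueness among expanding measures for H\"older potentials is studied in a general setting in~\cite{PinVar22}.

The proof is an entropy-energy argument of the kind used in statistical mechanics~\cite{SimSok81} and in~\cite{Pav19}.
A backward orbit of length about~$N$ can be interrupted at about~$N$ places, and an interruption costs a factor of about $N^{-L(\varphi)/\chi_\mu(f)}$.
The difficulty is that free energies must be known up to an error~$o(\ln N)$, while ergodic theorems only give~$o(N)$.
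We avoid this loss by stopping orbits after a \emph{random number of returns} to a Pesin set, for which the formulas of Kac and Abramov are exact.

\subsection{Organization}
Notation and tools are collected in~\S\ref{s:preliminaries}.
In~\S\ref{s:reduction} we derive the Main Theorem and Theorem~\ref{t:projective} from the Key Lemma.
The zero entropy case of the Key Lemma and Corollary~\ref{c:shrinking} are treated in~\S\ref{s:zero}.
The rest of the Key Lemma is proved in~\S\ref{s:concatenating}, assuming an estimate that is established in~\S\ref{s:weight}.
Theorem~\ref{t:optimal} and Corollary~\ref{c:formula} are proved in~\S\ref{s:optimality}, and Theorem~\ref{t:fibonacci} in~\S\ref{s:fibonacci}.

\section{Preliminaries}\label{s:preliminaries}
\subsection{Admissible maps}
We prove the Key Lemma for a larger class of maps.
Call~$f$ \emph{admissible} in each of the following cases:
\begin{itemize}
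\item $f$ is a holomorphic endomorphism of~$\PP^k$ of algebraic degree at least~$2$. Then~$J$ denotes the support of its measure of maximal entropy; for $k = 1$ this is the Julia set.
\item $f$ is the Cartesian square of such a map. Then~$J$ denotes the square of the corresponding set.
\end{itemize}
The set~$J$ is compact, has no isolated points and satisfies $f^{-1}(J) = J$.
The number of preimages of a point is at most the topological degree~$\deg f$.
Unless otherwise stated, potentials are continuous functions on~$J$, measures are invariant probability measures on~$J$, and $\|\varphi\| := \max_J |\varphi|$.
For ergodic~$\mu$ we denote by~$\chi_\mu(f)$ its smallest Lyapunov exponent.
Entropy is upper semi-continuous~\cite{New89}, so equilibrium states exist.
Almost every ergodic component of an equilibrium state is an equilibrium state.

\begin{lem}\label{l:connection}
There is an open and dense subset~$Y$ of~$J$, of full measure for every ergodic~$\mu$ with $\chi_\mu(f) > 0$, with the following property.
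If $C \subset Y$ is compact and~$U$ is a non-empty open subset of~$J$, then $C \subset f^M(U)$ for every sufficiently large~$M$.
For a rational map one can take $Y = J$.
\end{lem}
\begin{proof}
For rational maps this is topological exactness.
On~$\PP^k$ we use the following facts, see~\cite{DinSib10}.
Repelling periodic points are dense in~$J$.
There is a proper algebraic set~$\mathcal{E}$, contained in the critical set of an iterate of~$f$ and of zero mass for the measure of maximal entropy, such that the preimages of each point outside~$\mathcal{E}$ equidistribute to that measure.

Put $Y := J \setminus \mathcal{E}$.
A measure with positive exponents does not charge the critical set of an iterate, so it gives full mass to~$Y$.
Choose a repelling point in~$U$, of period~$p$, and an open neighborhood~$V$ of it in~$\PP^k$ with $V \cap J \subset U$ and $V \subset f^p(V)$.
For each $i \in \{0, \ldots, p - 1\}$ the open sets $f^{i + pm}(V)$ increase with~$m$ and cover~$C$, so they eventually contain~$C$.
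As $f^{-1}(J) = J$, the assertion follows.
For a Cartesian square take $Y \times Y$.
\end{proof}

\subsection{Paths}
A \emph{path of length $n \ge 1$ from~$y_0$ to~$y_n$} is a sequence $(y_0, \ldots, y_n)$ in~$J$ with $f(y_j) = y_{j - 1}$ for $1 \le j \le n$.
Its \emph{weight} is $\exp \sum_{j = 1}^n \varphi(y_j)$.
Two paths $(y_j)_{j = 0}^n$ and $(y_j')_{j = 0}^{n'}$ are \emph{$\varepsilon$-separated} if $\dist(y_j, y_j') \ge \varepsilon$ for some $1 \le j \le \min \{n, n'\}$.

\begin{lem}\label{l:kraft}
Suppose $P(f, \varphi) = 0$.
Let $C \subset J$ be non-empty and let $\varepsilon, Z, N > 0$.
Suppose that for each $x \in C$ there is a family of pairwise $\varepsilon$-separated paths from~$x$ to points of~$C$, of lengths at most~$N$ and of total weight at least~$Z$.
Then $Z \le 1$.
\end{lem}
\begin{proof}
Starting from a point of~$C$, concatenate~$m$ of the given paths in all possible ways.
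Two distinct concatenations are $\varepsilon$-separated, as one sees at the first stage where the choices differ.
Their total weight is at least~$Z^m$.
So for some $n_m \in [m, mN]$, those of length~$n_m$ have total weight at least $Z^m/(mN)$.
Their endpoints form an $(n_m, \varepsilon)$-separated set for~$f$.
If $Z > 1$, the variational principle gives $P(f, \varphi) \ge (\ln Z)/N > 0$.
\end{proof}

\subsection{Random returns}\label{ss:returns}
Let~$\hJ$ be the space of sequences $\uz = (z_n)_{n \ge 0}$ in~$J$ with $f(z_{n + 1}) = z_n$, and let~$T$ be the homeomorphism $(z_n)_{n \ge 0} \mapsto (z_{n + 1})_{n \ge 0}$.
An ergodic measure~$\mu$ has a unique $T$-invariant lift~$\hmu$, which is ergodic and has entropy~$h_\mu(f)$.

Let $A \subset \hJ$ be a Borel set with $a := \hmu(A) > 0$, and let $\tau_k(\uz)$ be the time of the $k$-th return of~$\uz$ to~$A$ under~$T$.
For a large integer~$N$ let~$I_N$ be the set of integers in $[4aN/3, 5aN/3]$, so that $\# I_N \ge aN/4$.
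Choose independently~$\kappa$, uniformly in~$I_N$, and~$\uz$, according to $a^{-1} \hmu|_A$.
Put $\tau := \tau_\kappa(\uz)$ and denote expectation by~$\E$.

Note that $\tau \ge \kappa \ge aN$.
The first return map preserves~$\hmu|_A$, so Kac's formula gives
\begin{equation}\label{e:kac}
\E \tau = a^{-1} \E \kappa \in [N, 2N]
\quad \text{and} \quad
\E \sum_{j = 1}^{\tau} \varphi(z_j) = \E \tau \int \varphi\, d\mu.
\end{equation}
Since $\tau_k/k \to 1/a$ almost everywhere,
\begin{equation}\label{e:concentration}
\lim_{N \to +\infty} \operatorname{Prob}(N \le \tau \le 2N) = 1.
\end{equation}
If $D(n) = \sum_{j = 1}^n \omega_\varphi(\varepsilon_j)$ for a non-increasing sequence~$(\varepsilon_j)$, then~$D$ is concave and non-decreasing.
By Jensen's inequality,
\begin{equation}\label{e:jensen}
\E D(\tau) \le D(2N).
\end{equation}

\subsection{Inverse branches}\label{ss:branches}
A \emph{branch of order~$n$} on a ball~$B$ is a holomorphic map~$w$ with $f^n \circ w = \operatorname{id}$ on~$B$, and we write $|w| := n$.
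If~$B$ is closed, $w$ is required to be defined on a neighborhood of~$B$.
The set where two branches of order~$n$ agree is open and closed in~$B$.
So distinct branches of order~$n$ have disjoint images, and there are at most $(\deg f)^n$ of them.
For~$B$ closed and $x \in B \cap J$, the path $(f^{n - j}(w(x)))_{j = 0}^n$ is said to \emph{follow}~$w$.
Its weight is at least~$e^{s(w)}$, where
$$ s(w) := \min_{B \cap J} S_{n}(\varphi) \circ w. $$

We use the following result of Pesin theory.
\emph{If~$\mu$ is ergodic and $0 < \chi < \chi_\mu(f)$, then there are measurable functions $r, H > 0$ such that for $\hmu$-almost every~$\uz$ and every $n \ge 1$, there is a branch $w_{\uz, n}$ of order~$n$ on $B(z_0, r(\uz))$ that maps~$z_0$ to~$z_n$ and has Lipschitz constant at most $H(\uz) e^{-\chi n}$.}
See~\cite{PrzUrb10} for rational maps, and \cite{BerDupMol08} and \cite[\S2.2]{BiaHe24} for~$\PP^k$.
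For a Cartesian square, apply this to the two marginals.

Let $\delta \in (0, 1]$.
Restricting to a set on which~$1/r$ and~$H$ are bounded, we find a small closed ball~$B$, of center $p \in J$ and radius~$\rho$, with $B \cap J \subset Y$, and a Borel set~$A$ with $\hmu(A) > 0$, such that for all $\uz \in A$ and $n \ge 1$ the branch~$w_{\uz, n}$ is defined on~$B$ and
$$ \dist(z_0, p) < \rho/2, \qquad z_n \in \supp \mu, \qquad \diam w_{\uz, n}(B) \le \delta e^{-\chi n}. $$
We call $(A, B)$ a \emph{$(\chi, \delta)$-block} of~$\mu$.
It remains a block when~$A$ is replaced by a Borel subset of positive measure.
A branch on~$B$ is \emph{returning} if it equals~$w_{\uz, n}$ with $\uz \in A$, $T^n \uz \in A$ and $e^{-\chi n} < \rho/2$.
Such a branch maps~$B$ into its interior.

We have $f \circ w_{\uz, n + 1} = w_{\uz, n}$, so a path~$(y_j)$ following~$w_{\uz, n}$ satisfies $\dist(y_j, z_j) \le \delta e^{-\chi j}$ for $j \ge 1$.
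Hence
\begin{equation}\label{e:distortion}
s(w_{\uz, n}) \ge \sum_{j = 1}^n \varphi(z_j) - D_\chi(n),
\quad \text{where} \quad
D_\chi(n) := \sum_{j = 1}^n \omega_\varphi(e^{-\chi j}).
\end{equation}
Clearly $D_\chi(n) = o(n)$.
Moreover $\chi D_\chi(n) \le \int_{e^{-\chi n}}^1 \omega_\varphi(s)\, ds/s$, so
\begin{equation}\label{e:liminf}
\liminf_{n \to +\infty} \frac{D_\chi(n)}{\ln n} \le \frac{L(\varphi)}{\chi}.
\end{equation}

\section{From the Key Lemma to the Main Theorem}\label{s:reduction}
In this section we assume the Key Lemma for admissible maps.
By \cite[Proposition~3.1]{InoRiv12}, the following are equivalent for a continuous potential~$\varphi$: it is hyperbolic; $\sup_\nu \int \varphi\, d\nu < P(f, \varphi)$; all its equilibrium states have positive entropy.

\begin{prop}\label{p:K}
Let~$f$ be an endomorphism of~$\PP^k$ of algebraic degree at least~$2$ and let $\varphi : J \to \R$ satisfy $L(\varphi) = 0$.
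Suppose $\chi_\mu(f) > 0$ for every ergodic equilibrium state~$\mu$.
Then the equilibrium state is unique, it has positive entropy and support~$J$, and its natural extension has the $K$-property.
\end{prop}
\begin{proof}
Everything except the $K$-property follows from the Key Lemma and the ergodic decomposition.
Let~$\mu$ be the equilibrium state.
We use an argument of Ledrappier~\cite{Led77}.

Consider $f \times f$ with the potential $\Phi(x, y) := \varphi(x) + \varphi(y)$, which satisfies $L(\Phi) = 0$.
The entropy of a measure on $J \times J$ is at most the sum of the entropies of its marginals.
So $\mu \times \mu$ is an equilibrium state of~$\Phi$, and every equilibrium state of~$\Phi$ has both marginals equal to~$\mu$.
The ergodic ones therefore have positive exponents.
By the Key Lemma, $\mu \times \mu$ is the only equilibrium state of~$\Phi$.

The relatively independent self-joining of~$\hmu$ over its Pinsker factor has entropy~$2 h_\mu(f)$, so it is the lift of an equilibrium state of~$\Phi$.
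Thus it equals $\hmu \times \hmu$, and the Pinsker factor is trivial.
\end{proof}

\begin{proof}[Proof of the Main Theorem assuming the Key Lemma]
By Ruelle's inequality, an ergodic measure of positive entropy has positive exponent.
So each of conditions~$1$ and~$2$ implies the hypothesis of Proposition~\ref{p:K}, and hence condition~$3$ and the final assertions.
Conversely, condition~$3$ implies~$1$ by the equivalences recalled above.
It implies~$2$ because a unique equilibrium state is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:projective} assuming the Key Lemma]
Equilibrium states on~$\PP^k$ exist, and by hypothesis their entropy exceeds $(k - 1) \ln d$.
An ergodic measure with such an entropy is supported on~$J$, see \cite[\S1.7]{DinSib10}, and all its exponents are positive \cite{deT08,Dup12}.
So~$\varphi$ and~$\varphi|_J$ have the same equilibrium states, and Proposition~\ref{p:K} applies.
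\end{proof}

\section{The zero entropy case}\label{s:zero}
As in \cite{InoRiv12,LiRiv14}, we follow one backward orbit and leave it at different times.
The new point is that this orbit is selected by averaging.

\begin{prop}\label{p:zero}
Let~$f$ be admissible, $\mu$ ergodic and $\varepsilon_j \searrow 0$.
Let~$B$ be a closed ball of center $p \in J$ and radius~$\rho$ with $B \cap J \subset Y$, and let $\hmu(A) > 0$.
Suppose that each $\uz \in A$ satisfies $\dist(z_0, p) < \rho/2$, and that for each $\uz \in A$ and $x \in B \cap J$ there is $\underline{y} \in \hJ$ with $y_0 = x$ and $\dist(y_j, z_j) \le \varepsilon_j$ for all $j \ge 1$.
If $D(n) := \sum_{j = 1}^n \omega_\varphi(\varepsilon_j)$ satisfies $\liminf D(n)/\ln n < 1$, then
$$ P(f, \varphi) > \int \varphi\, d\mu. $$
\end{prop}
\begin{proof}
Suppose not.
Adding a constant to~$\varphi$, we have $P(f, \varphi) = \int \varphi\, d\mu = 0$.
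Put $C := B \cap J$.
Choose $\varepsilon > 0$ and non-empty open subsets $V_0, V_1$ of~$J$, contained in~$C$ and at distance at least~$2\varepsilon$ from each other.
By Lemma~\ref{l:connection} there is $M \ge 1$ with $C \subset f^M(V_0) \cap f^M(V_1)$.

There are $\theta < 1$ and arbitrarily large~$N$ with $D(2N) \le \theta \ln N$.
For such an~$N$, by~\eqref{e:kac} and~\eqref{e:jensen},
$$ \E \Big( \sum_{j = 1}^\tau \varphi(z_j) - D(\tau) \Big) \ge - \theta \ln N. $$
Fix $\uz \in A$ for which the average over $\kappa \in I_N$ satisfies the same inequality.
By convexity of the exponential, the set $\mathcal{T} := \{ \tau_k(\uz) : k \in I_N \}$ satisfies
$$ \sum_{n \in \mathcal{T}} \exp \Big( \sum_{j = 1}^n \varphi(z_j) - D(n) \Big) \ge \frac{a}{4} N^{1 - \theta}. $$
Let $\mathcal{T}' \subset \mathcal{T}$ be a congruence class modulo~$M$ that carries at least a fraction~$1/M$ of this sum.

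Let $x \in C$ and let~$\underline{y}$ be given by the hypothesis.
If~$N$ is large, then for $n \in \mathcal{T}'$ we have $\varepsilon_n < \rho/2$, and so $y_n \in C$.
One of $V_0$, $V_1$ is at distance at least~$\varepsilon$ from~$y_{n + M}$.
Extend $(y_0, \ldots, y_n)$ by a path of length~$M$ ending in that set, and call the result~$\gamma_n$.
If $n < n'$ are in~$\mathcal{T}'$, then $n + M \le n'$, so~$\gamma_n$ and~$\gamma_{n'}$ are $\varepsilon$-separated at time $n + M$.
The total weight of these paths is at least $e^{-M \|\varphi\|} a N^{1 - \theta}/(4M)$.
For large~$N$ this contradicts Lemma~\ref{l:kraft}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:shrinking}]
Let~$\mu$ be an ergodic measure maximizing $\int \varphi\, d\mu$, and let $p \in \supp \mu$.
Let~$B$ be the closed ball of center~$p$ and radius~$\rho/2$, and put $A := \{ \uz : \dist(z_0, p) < \rho/4 \}$.
For $\uz \in A$, let~$W_j$ be the component of $f^{-j}(B(p, \rho))$ containing~$z_j$.
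Since $f(W_{j + 1}) = W_j$, each point of $B \cap J$ has a backward orbit with $y_j \in W_j$ for all~$j$.
So Proposition~\ref{p:zero} applies.
\end{proof}

\section{Concatenating inverse branches}\label{s:concatenating}
The rest of the Key Lemma depends on the following estimate, proved in~\S\ref{s:weight}.

\begin{prop}\label{p:weight}
Let~$f$ be admissible and $P(f, \varphi) = 0$.
Let $(A, B)$ be a $(\chi, \delta)$-block of an ergodic equilibrium state, and let~$Z_N$ be the sum of~$e^{s(w)}$ over the returning branches~$w$ with $N \le |w| \le 2N$.
Then, as $N \to +\infty$,
$$ \max \{ \ln Z_N, 0 \} \ge (1 - o(1)) \ln N - D_\chi(2N). $$
\end{prop}

\begin{proof}[Proof of the Key Lemma assuming Proposition~\ref{p:weight}]
Let~$f$ be admissible and normalize~$\varphi$ so that $P(f, \varphi) = 0$.
In each of the three parts below, fix $\chi > L(\varphi)$ smaller than the exponents of the measures involved.
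By~\eqref{e:liminf} there are $\sigma > 0$ and an infinite set~$\cN$ of integers, depending only on~$\varphi$ and~$\chi$, such that $D_\chi(2N) \le (1 - 2\sigma) \ln N$ for $N \in \cN$.
So each $(\chi, \delta)$-block of an ergodic equilibrium state satisfies
\begin{equation}\label{e:large}
Z_N \ge N^\sigma \quad \text{for all sufficiently large } N \in \cN.
\end{equation}
Distinct branches of the same order on a closed ball have disjoint compact images.
So, for given blocks and given~$N$, there is $\varepsilon_N \in (0, \delta]$ such that these images are at distance at least~$\varepsilon_N$ from each other whenever the order is at most~$2N$.

\partn{Positive entropy}
Let~$\mu$ be an ergodic equilibrium state with $\chi_\mu(f) > \chi$.
By~\eqref{e:liminf}, a $(\chi, 1)$-block of~$\mu$ satisfies the hypotheses of Proposition~\ref{p:zero}, with the sequence~$(e^{-\chi j})$.
Hence $h_\mu(f) = P(f, \varphi) - \int \varphi\, d\mu > 0$.

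\partn{Full support}
Suppose $\supp \mu \neq J$.
Choose $\delta \in (0, 1]$ and a non-empty open subset~$V$ of~$J$, with $\overline{V} \subset Y$, at distance at least~$2\delta$ from $\supp \mu$.
Let $(A, B)$ be a $(\chi, \delta)$-block of~$\mu$ and put $C := (B \cap J) \cup \overline{V}$.
By Lemma~\ref{l:connection} there is~$M$ such that every point of~$C$ is joined by paths of length~$M$ to $B \cap J$ and to~$V$.
For large $N \in \cN$, \eqref{e:large} gives a family~$\cW$ of returning branches, with orders in $[N, 2N]$ and congruent modulo~$M$, such that $\sum_{w \in \cW} e^{s(w)} \ge N^\sigma/M$.

Given $x \in C$, fix a path of length~$M$ from~$x$ to $B \cap J$.
For each $w \in \cW$, continue it by following~$w$, and then by a path of length~$M$ to~$V$.
Paths given by distinct branches of equal order are $\varepsilon_N$-separated.
If $|w| < |w'|$, then $|w| + M \le |w'|$.
So at time $|w| + 2M$ the first path is in~$V$ and the second is within~$\delta$ of $\supp \mu$, and they are $\delta$-separated.
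The total weight is at least $e^{-2M \|\varphi\|} N^\sigma/M$, which contradicts Lemma~\ref{l:kraft} for large~$N$.

\partn{Uniqueness}
Suppose $\mu_0 \neq \mu_1$ are ergodic equilibrium states with exponents larger than~$\chi$.
Choose a continuous function~$g$ with $\int g\, d\mu_0 = 2$ and $\int g\, d\mu_1 = -2$, a number $\delta \in (0, 1]$ with $\omega_g(\delta) \le 1/2$, and a $(\chi, \delta)$-block $(A_i, B_i)$ of each~$\mu_i$.
By Birkhoff's theorem, after shrinking~$A_0$ and~$A_1$ there is $\ell \ge 1$ such that for $\uz \in A_i$ and $m \ge \ell$, both averages
$$ \frac{1}{m} \sum_{j = 1}^m g(z_j) \quad \text{and} \quad \frac{1}{m} \sum_{j = 0}^{m - 1} g(f^j(z_0)) $$
are within~$1/2$ of $\int g\, d\mu_i$.
For a returning branch~$w_{\uz, n}$, use the first average at~$\uz$ and the second at~$T^n \uz$.
We obtain:
\begin{enumerate}
\item[$(*)$] If $(y_j)_{j = 0}^n$ follows a returning branch of $(A_i, B_i)$ and $\ell \le m \le n$, then the averages of $(-1)^i g$ over $y_1, \ldots, y_m$ and over $y_{n - m + 1}, \ldots, y_n$ are both at least~$1$.
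\end{enumerate}

Put $C := (B_0 \cup B_1) \cap J$.
By Lemma~\ref{l:connection} there is~$M$ such that for each $x \in C$ and each~$i$ we can fix a \emph{connecting path} of length~$M$ from~$x$ to $B_i \cap J$.
Fix an integer $r > 1/\sigma$.
For large $N \in \cN$, \eqref{e:large} gives for each~$i$ a family~$\cW_i$ of returning branches of $(A_i, B_i)$, with orders in $[N, 2N]$ and congruent modulo $M + \ell$, such that $\sum_{w \in \cW_i} e^{s(w)} \ge N^\sigma/(M + \ell)$.

A \emph{word} is a sequence $(w_1, \ldots, w_r)$ whose terms are taken alternately from~$\cW_0$ and~$\cW_1$, starting with~$\cW_0$.
A word and a point $x \in C$ determine a path from~$x$ to~$C$: take the connecting path to~$B_0$, follow~$w_1$, take the connecting path to~$B_1$, follow~$w_2$, and so on.
Its length depends only on the word, and takes at most $rN + 1$ values.
So there is a set of words giving the same length whose paths have, for every~$x$, total weight at least
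$$ \frac{1}{rN + 1} \left( \frac{e^{-M \|\varphi\|} N^\sigma}{M + \ell} \right)^r. $$
This exceeds~$1$ for large~$N$.
To contradict Lemma~\ref{l:kraft}, it remains to show that these paths are pairwise $\varepsilon_N$-separated.

Let $(w_j)$ and $(w_j')$ be two such words, and let~$t$ be the first index with $w_t \neq w_t'$.
The two paths agree until they start following these branches.
If $|w_t| = |w_t'|$, they are $\varepsilon_N$-separated at the end of them.
Otherwise we may assume $\Delta := |w_t'| - |w_t| > 0$.
Then $M + \ell \le \Delta \le N$, and $t < r$ because the total lengths are equal.

Let~$c$ be the time at which the first path finishes following~$w_t$, and consider the $m := \Delta - M$ times $c + M + 1, \ldots, c + \Delta$.
For the first path these are the first~$m$ steps along~$w_{t + 1}$.
For the second they are the last~$m$ steps along~$w_t'$.
Since $\ell \le m \le N$, property~$(*)$ shows that the averages of~$g$ over these times differ by at least~$2$.
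So at one of these times the two paths are more than~$\delta$ apart.
\end{proof}

\section{The weight of the returning branches}\label{s:weight}
Let $(A, B)$ be a $(\chi, \delta)$-block of an ergodic measure~$\mu$.
With the notation of~\S\ref{ss:returns}, consider the random branch $W := w_{\uz, \tau}$.
For large~$N$ it is almost surely returning.
Put $p_w := \operatorname{Prob}(W = w)$.
The entropy $H(W) := - \sum_w p_w \ln p_w$ is finite, because $\E \tau$ is finite and there are at most $(\deg f)^n$ branches of order~$n$.

\begin{lem}\label{l:entropy}
For every continuous~$\varphi$ and every large~$N$,
$$ \sum_w p_w \ln \frac{e^{s(w)}}{p_w} \ge \ln \frac{aN}{4} + \left( h_\mu(f) + \int \varphi\, d\mu \right) \E \tau - D_\chi(2N). $$
\end{lem}
\begin{proof}
The left-hand side is $H(W) + \E s(W)$.
By \eqref{e:distortion}, \eqref{e:kac} and~\eqref{e:jensen} we have $\E s(W) \ge \E \tau \int \varphi\, d\mu - D_\chi(2N)$.
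So it is enough to prove
\begin{equation}\label{e:entropy}
H(W) \ge \ln \# I_N + h_\mu(f)\, \E \tau.
\end{equation}
Let~$R$ be the first return map of~$T$ to~$A$, and let~$S$ be the shift on~$I_N^\Z$ with the uniform Bernoulli measure.
Consider the invertible measure preserving map
$$ G : I_N^\Z \times A \to I_N^\Z \times A, \qquad G(\xi, \uz) := (S \xi, R^{\xi_0} \uz). $$

We compute its entropy by Abramov's formula~\cite{Abr59}: inducing on a set that almost every orbit visits divides the entropy by the measure of that set.
First, $h(R) = h_\mu(f)/a$.
Next, let~$S'$ be the tower over~$S$ with height function~$\xi_0$.
Its base has measure $1/\E \kappa$, so $h(S') = (\ln \# I_N)/\E \kappa$.
Finally, $G$ is induced by $S' \times R$ on the product of this base with~$A$.
Therefore
$$ h(G) = \E \kappa \, (h(S') + h(R)) = \ln \# I_N + h_\mu(f)\, \E \tau. $$

Regard~$W$ as a function on $I_N^\Z \times A$, by taking $\kappa = \xi_0$.
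We show that, off a null set, the sequence $w_i := W(G^i(\xi, \uz))$, $i \in \Z$, determines $(\xi, \uz)$.
Let~$\uz^{(i)} \in A$ be the second coordinate of $G^i(\xi, \uz)$, so that $w_i(z_0^{(i)}) = z_0^{(i + 1)}$.
For $m \ge 1$, the composition $w_{-1} \circ \cdots \circ w_{-m}$ is a branch on~$B$, of some order $n \ge m$, mapping~$z_0^{(-m)}$ to~$z_0$.
It therefore equals $w_{\uz^{(-m)}, n}$, and its image contains~$z_0$ and has diameter at most~$e^{-\chi m}$.
So~$z_0$ is determined.
The branches $w_0, w_1, \ldots$ then determine~$\uz$, and the orders~$|w_i|$ determine every~$\uz^{(i)}$.
Lastly, $\xi_i$ is the number of $j \in \{1, \ldots, |w_i|\}$ with $T^j \uz^{(i)} \in A$.

Thus the partition defined by~$W$ is a two-sided generator for~$G$.
The Kolmogorov-Sinai theorem gives $h(G) \le H(W)$, which is~\eqref{e:entropy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weight}]
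Here $h_\mu(f) + \int \varphi\, d\mu = 0$, so the sum in Lemma~\ref{l:entropy} is at least $\ln (aN/4) - D_\chi(2N)$.
We bound it from above.
Put $p := \operatorname{Prob}(N \le \tau \le 2N)$.
By concavity of the logarithm, the terms with $N \le |w| \le 2N$ contribute at most
$$ p \ln (Z_N/p) \le \max \{ \ln Z_N, 0 \} + 1. $$

For the other terms, apply Lemma~\ref{l:kraft} with $C = B \cap J$ to the paths following the returning branches of a given order~$n$.
It shows that the sum of~$e^{s(w)}$ over these branches is at most~$1$.
So the numbers $q_w := N^{-1} e^{s(w) - |w|/N}$, for~$w$ returning, have sum at most~$1$.
Since
$$ p_w \ln \frac{e^{s(w)}}{p_w} = p_w \ln \frac{q_w}{p_w} + p_w \frac{|w|}{N} + p_w \ln N \le q_w + p_w \frac{|w|}{N} + p_w \ln N, $$
the terms with $|w| \notin [N, 2N]$ contribute at most $3 + (1 - p) \ln N$.
By~\eqref{e:concentration} this is~$o(\ln N)$, and the proposition follows.
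\end{proof}

This completes the proofs of the Key Lemma, the Main Theorem and Theorem~\ref{t:projective}.

\section{Optimality}\label{s:optimality}
In this section~$f$ is a rational map of degree at least~$2$.
The potentials in the next proposition are modeled on those of Hofbauer~\cite{Hof77}; see~\cite{JiaLiSun26} for related examples on shift spaces.

\begin{prop}\label{p:freezing}
Let $K \subset J$ be a compact set without critical points, with $f(K) \subset K$.
Suppose that no point has more than~$q$ preimages in~$K$, and that~$K$ carries a measure of entropy~$\ln q$.
Put $u := \dist(\cdot, K)$ and let~$\omega$ be a modulus with
$$ L(\omega) > \max \Big\{ 0, \lim_{n \to +\infty} \frac{1}{n} \ln \max_K |(f^n)'| \Big\}. $$
Then for every large~$\beta$, the equilibrium states of $\varphi_\beta := - \omega \circ u - \beta u$ are exactly the measures on~$K$ of entropy~$\ln q$.
\end{prop}
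\begin{proof}
Choose~$\gamma$ strictly between the two sides of the displayed inequality, and $1 < b < L(\omega)/\gamma$.
Put $U := \{ x \in J : u(x) < r \}$.
For small $r > 0$ the following hold.
\begin{enumerate}
\item[(i)] No point has more than~$q$ preimages in~$U$.
\item[(ii)] There is $C \ge 1$ such that $u(f^j(y)) \le C e^{\gamma j} u(y)$ whenever $y, \ldots, f^{j - 1}(y)$ are in~$U$.
\end{enumerate}
Property~(i) follows by compactness, since~$f$ is locally injective near~$K$.
For~(ii), choose~$p$ with $|(f^p)'| < e^{\gamma p}$ on~$K$.
For small~$r$ the same holds on the $r$-neighborhood of~$K$ in the sphere, so $u \circ f^p \le e^{\gamma p} u$ on~$U$.
The remaining fewer than~$p$ iterates are controlled by the Lipschitz constant of~$f$.

Let $q^m a_m(x)$ be the total weight, for~$\varphi_\beta$, of the paths $(y_j)_{j = 0}^m$ from~$x$ with $y_1, \ldots, y_m \in U$, and put $a_0(x) := 1$.
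By~(i) we have $a_m(x) \le 1$.
If $x \notin U$, then~(ii) gives $u(y_j) \ge C^{-1} r e^{-\gamma j}$.
Comparing the sum with an integral, we get
$$ \sum_{j = 1}^m \omega(u(y_j)) \ge \frac{1}{\gamma} \int_{e^{-\gamma m}}^1 \frac{\omega(s)}{s}\, ds - O(1) \ge b \ln m - O(1). $$
So $\sum_{m \ge 0} \sup_{x \notin U} a_m(x)$ is bounded by a constant~$C_1$ independent of $\beta \ge 0$.

The one-step paths from a given point that end outside~$U$ have total weight at most $e^{-\beta r} \deg f$.
Choose $\beta_0 > 0$ with $C_1 e^{-\beta_0 r} \deg f \le 1/2$.
Cutting paths at the times $j \ge 1$ for which $y_j \notin U$, we obtain for $\beta \ge \beta_0$, $x \in J$ and $n \ge 1$,
\begin{equation}\label{e:tree}
q^{-n} \sum_{y \in f^{-n}(x)} e^{S_n(\varphi_\beta)(y)} \le \sum_{i \ge 0} \big( C_1 e^{-\beta r} \deg f \big)^i \le 2.
\end{equation}

We deduce that $h_\nu(f) + \int \varphi_\beta\, d\nu \le \ln q$ for every ergodic~$\nu$.
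This is clear if $h_\nu(f) = 0$.
Otherwise $\chi_\nu(f) > 0$, and we apply Lemma~\ref{l:entropy} to~$\varphi_\beta$ and a block of~$\nu$.
By~\eqref{e:tree} we have $\sum_w e^{s(w)} q^{-|w|} e^{-|w|/N} \le 2N$.
So, by concavity of the logarithm, the sum in that lemma is at most $\ln (2N) + (\ln q + 1/N) \E \tau$.
Dividing by~$\E \tau$ and letting $N \to +\infty$ gives the desired inequality.

Thus $P(f, \varphi_\beta) = \ln q$ for $\beta \ge \beta_0$.
If $\beta > \beta_0$ and~$\nu$ is an equilibrium state of~$\varphi_\beta$, then
$\ln q \le P(f, \varphi_{\beta_0}) - (\beta - \beta_0) \int u\, d\nu$.
So~$\nu$ is supported on~$K$, where~$\varphi_\beta$ vanishes.
\end{proof}

A modulus is subadditive, so
\begin{equation}\label{e:modulus}
\omega_{\varphi_\beta}(s) \le \omega(s) + \beta s.
\end{equation}
By concavity $s = O(\omega(s))$ on bounded intervals.
Hence $\varphi_\beta \in C^\omega$, and~\eqref{e:modulus} also gives $L(\varphi_\beta) \le L(\omega)$.

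\begin{proof}[Proof of Corollary~\ref{c:formula}]
If $L(\varphi) < \chi_{\inf}(f)$, then by the Key Lemma the equilibrium state is unique and has positive entropy, so~$\varphi$ is hyperbolic.

Conversely, let $t > \chi_{\inf}(f)$.
By~\cite{PrzRivSmi03}, $\chi_{\inf}(f)$ is the infimum of the exponents of the repelling periodic orbits.
So there is such an orbit~$K$ of exponent less than~$t$.
Let $\omega(r) := t/\ln(1/r)$ for $0 < r \le e^{-2}$, extended as a constant for larger~$r$.
This is a modulus with $L(\omega) = t$.
Proposition~\ref{p:freezing} with $q = 1$ gives a non-hyperbolic potential with $L(\varphi_\beta) \le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:optimal}]
In parts~$1$ and~$2$ we can multiply~$\omega$ by a constant, so as to make~$L(\omega)$ as large as needed.
For part~$1$, apply Proposition~\ref{p:freezing} to a repelling periodic orbit, with $q = 1$.
The only equilibrium state is then carried by this orbit, so it has positive exponent and zero entropy.

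On its Julia set, $f_0$ is conjugate to the one-sided full shift on $\{1, 2, 3, 4\}$.
For part~$2$, take $q = 2$ and let~$K$ consist of the sequences that use only the symbols $1, 2$ or only the symbols $3, 4$.
There are then two ergodic equilibrium states.
Both have entropy~$\ln 2$, so the potential is hyperbolic.

For part~$3$, choose $r_0 > 0$ and $\Lambda > 1$ such that points whose itineraries first differ at position $n \ge 0$ are at distance at least $r_0 \Lambda^{-n}$.
By the hypothesis on~$\omega$, there are increasing integers $n_i \ge i^2$, $i \ge 1$, with $\omega(r_0 \Lambda^{-n_i}) \ge e^{-n_i/i}$.
Put $a_i := 2^{-i - 1} \omega(r_0 \Lambda^{-n_i})/\omega(r_0)$.
Then $\sum a_i \le 1/2$ and $a_i^{1/n_i} \to 1$.
Let~$\psi$ equal~$1$ where the first symbol is~$1$ or~$2$, and~$-1$ elsewhere; it is Lipschitz.
Define
$$ g := \frac{1}{4} \Big( 1 + \psi \sum_{i \ge 1} a_i\, \psi \circ f_0^{n_i} \Big) \in [1/8, 3/8], \qquad \varphi := \ln g. $$
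If the itineraries of~$x$ and~$x'$ first differ at position~$n$, then
$$ |\varphi(x) - \varphi(x')| \le 4 \sum_{n_i \ge n} a_i \le 2\, \omega(\dist(x, x'))/\omega(r_0), $$
so $\varphi \in C^\omega$.

The sum of~$g$ over each fiber of~$f_0$ is~$1$.
By Ledrappier's theorem~\cite{Led74}, $P(f_0, \varphi) = 0$, and for every equilibrium state~$\mu$ the conditional probability of~$x$ given~$f_0(x)$ is~$g(x)$.
In particular~$\varphi$ is hyperbolic, and the conditional expectation of~$\psi$ given~$f_0$ is $\sum a_i \psi \circ f_0^{n_i}$.
It follows that $\int \psi\, d\mu = 0$, and that $c(n) := \int \psi \cdot \psi \circ f_0^n\, d\mu$ satisfies
$$ c(0) = 1, \qquad c(n) = \sum_{i \ge 1} a_i\, c(|n - n_i|) \quad \text{for } n \ge 1. $$
If $m := \inf_n c(n)$ were negative, this would give $m \ge m/2$, which is absurd.
So $c \ge 0$, and hence $c(n_i) \ge a_i$.
Thus~$c$ does not decay exponentially.
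\end{proof}

\section{Phase transitions without neutral cycles}\label{s:fibonacci}
In this section distances and derivatives are Euclidean.
Theorem~\ref{t:fibonacci} is deduced from the following criterion.

\begin{prop}\label{p:polynomial}
Let~$f$ be a polynomial of degree at least~$2$ acting on $X = J(f)$, or a $C^2$ self-map of a compact interval~$X$.
Let $K \subset X$ be compact and non-empty, with $f(K) \subset K$, and put $u := \dist(\cdot, K)$.
Suppose there are $C, b \ge 1$ such that $|(f^n)'| \le C n^b$ on~$K$ for all $n \ge 1$.
Then $P(f, - \beta u^\alpha) = 0$ for $\alpha := 1/(8b + 8)$ and every large~$\beta$.
\end{prop}
\begin{proof}
We first show that for large~$n$ and $x \in X$,
\begin{equation}\label{e:stability}
u(x) \le n^{-2b - 2} \quad \text{implies} \quad |(f^j)'(x)| \le 2 C n^b \text{ for } 0 \le j \le n.
\end{equation}
Put $\Lambda := C n^b$, let~$H$ bound~$|f''|$ on the convex hull of~$X$, and let $y \in K$ be a point nearest to~$x$.
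Put $e_j := f^j(x) - f^j(y)$.
Both sequences $t_j = e_j$ and $t_j = (f^j)'(x)$ satisfy $|t_{j + 1} - f'(f^j(y)) t_j| \le H |e_j| |t_j|$.
Hence
$$ |t_j| \le \Lambda |t_0| + \Lambda H \sum_{i < j} |e_i| |t_i| \quad \text{for } j \le n. $$
For large~$n$ we have $4 H n \Lambda^2 |e_0| \le 1$.
Induction on~$j$ then gives $|t_j| \le 2 \Lambda |t_0|$ for both sequences, which proves~\eqref{e:stability}.

Next we show that there is $C_1 > 0$ such that for all $x \in X$ and $n \ge 1$,
\begin{equation}\label{e:block}
S_m(u^\alpha)(x) < \sqrt{m} \text{ for } 1 \le m < n \quad \text{implies} \quad \ln |(f^n)'(x)| \le C_1 \sqrt{n}.
\end{equation}
We may assume~$n$ is large.
Taking $m = \lceil \sqrt{n} \rceil$, we find $j < m$ with $u(f^j(x))^\alpha < n^{-1/4}$, that is, $u(f^j(x)) < n^{-2b - 2}$.
We bound the first~$j$ factors of $(f^n)'(x)$ by $\max_X |f'|$ and the product of the others by~\eqref{e:stability}.
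This gives~\eqref{e:block}.

Let~$\nu$ be ergodic with $\chi_\nu(f) > 0$, and let~$x$ be Birkhoff generic for $\ln |f'|$ and~$u^\alpha$.
By~\eqref{e:block} there is $n \ge 1$ with $S_n(u^\alpha)(x) \ge \sqrt{n}$, and the least such~$n$ satisfies $\ln |(f^n)'(x)| \le C_1 S_n(u^\alpha)(x)$.
Repeating the argument from~$f^n(x)$, we see that this last inequality holds for infinitely many~$n$.
So $\chi_\nu(f) \le C_1 \int u^\alpha\, d\nu$.

By Ruelle's inequality, every ergodic~$\nu$ therefore satisfies
$$ h_\nu(f) \le 2 \max \{ \chi_\nu(f), 0 \} \le 2 C_1 \int u^\alpha\, d\nu. $$
Thus $P(f, - \beta u^\alpha) \le 0$ for $\beta \ge 2 C_1$.
Any invariant measure on~$K$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fibonacci}]
In both cases~$K$ is a minimal Cantor set.
We use nested intervals $I_1 \supset I_2 \supset \cdots$ centered at~$0$, specified below.
Put $K_0 := K$ and $K_j := K \cap I_j$, and let~$R_j$ be the first return map to~$K_j$.
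We claim there are $p, C \ge 1$ and $\lambda > 1$ such that for all $j \ge 0$ and $x \in K_j$:
\begin{enumerate}
\item[(a)] one of $x, R_j(x), \ldots, R_j^p(x)$ is in~$K_{j + 1}$;
\item[(b)] the return time~$t$ of~$x$ to~$K_j$ satisfies $t \ge \lambda^j/C$ and $|(f^t)'(x)| \le C$.
\end{enumerate}
By minimality it is enough to check this for large~$j$.

\partn{Case~$1$} \emph{The Feigenbaum polynomial.}
Let~$I_j$ be the central periodic interval of period~$2^j$.
Then $R_j = f^{2^j}$ and~(a) holds with $p = 1$.
By the real bounds, the renormalizations of~$f$ are bounded in the $C^1$ norm, see \cite[\S VI.2]{dMevSt93}.
This gives~(b).

\partn{Case~$2$} \emph{Fibonacci maps.}
Let~$(I_j)$ be the principal nest: $I_1$ is bounded by the orientation reversing fixed point and its opposite, and~$I_{j + 1}$ is the component containing~$0$ of the domain of the first return map to~$I_j$.
We use two known facts.

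First, for large~$j$ only two components of this domain meet~$K$, and their return times are consecutive Fibonacci numbers, whose indices increase by~$1$ with~$j$.
One component is~$I_{j + 1}$.
On the other, the return map is a restriction of the central branch of the previous level, and it sends the points of~$K$ into~$I_{j + 1}$.
See \cite{LyuMil93,BruKelNowvSt96}.
Second, for large~$\ell$ the ratios $|I_{j + 1}|/|I_j|$ stay in a compact subset of $(0, 1)$.
These are the real bounds of~\cite{BruKelNowvSt96}; see also~\cite{Mar94} for the upper bound.

The first fact gives~(a) with $p = 1$ and the lower bound on return times.
It also reduces the derivative bound to the central branches.
The central branch $I_{j + 1} \to I_j$ has the form $h \circ f$, where~$h$ extends to a diffeomorphism onto~$I_{j - 1}$.
Indeed, a pull-back of~$I_{j - 1}$ containing~$0$ lies in~$I_j$, which the critical orbit does not visit before its first return.
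Since~$f$ has negative Schwarzian derivative, the second fact and the Koebe principle bound the distortion of~$h$ on~$f(I_{j + 1})$.
So the derivative of the central branch is at most a constant times
$$ \frac{|I_j|}{|f(I_{j + 1})|} \sup_{I_{j + 1}} |f'| = 2 \ell\, \frac{|I_j|}{|I_{j + 1}|}, $$
which is bounded.
This proves the claim.

\smallskip
Now let $x \in K$ and $n \ge 1$, and let~$m$ be the least integer with $\lambda^m > Cn$.
Let~$\mathcal{T}_j$ be the convex hull of the set of times $i \in \{0, \ldots, n\}$ with $f^i(x) \in K_j$.
Then $\mathcal{T}_0 = [0, n]$, and by~(b) the set~$\mathcal{T}_m$ has at most one point.
By~(a), the interval~$\mathcal{T}_j$ is obtained from~$\mathcal{T}_{j + 1}$ by adding at most~$p$ steps of~$R_j$ at each end; if~$\mathcal{T}_{j + 1}$ is empty, then~$\mathcal{T}_j$ consists of at most~$p$ such steps.
So the orbit segment from~$x$ to~$f^n(x)$ is made of at most~$2pm$ first returns.
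By~(b), $|(f^n)'(x)| \le C^{2pm}$, which is bounded by a polynomial in~$n$.

Proposition~\ref{p:polynomial} now shows that the pressure is zero.
The potential has zero integral for every measure on~$K$, so it is not hyperbolic.
\end{proof}

\end{document}
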